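\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}
\newtheorem*{restatereduction}{Theorem~\ref{thm:reduction}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\DeclareMathOperator{\poly}{poly}

\newcommand{\mainstatement}{Monotonicity of measurable functions $\bR^d \to \zo$ can be
$\epsilon$-tested under an arbitrary unknown product distribution, non-adaptively and with one-sided
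error, with
\[
  O\left(\frac{d^{5/6}}{\epsilon^{4/3}}\poly\log(d/\epsilon)\right)
\]
queries and $O(d^2/\epsilon^2)$ samples.}

\newcommand{\reductionstatement}{Let $\mu$ be a product distribution over $\bR^d$, let
$f : \bR^d \to \zo$ be measurable, and let $X$ be the grid formed from $n$ samples of $\mu$. Then
\[
  \bE_X\left[\max\left\{0,\ \dist_\mu(f,\cM) - \dist(f^X,\cM)\right\}\right]
  \leq \frac{2d}{\sqrt n} \,.
\]}

\title{Empirical Marginals for Testing Monotonicity\\ in Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of testing whether a function $\bR^d \to \zo$ is monotone when distance is
measured under an unknown product distribution. The two known solutions reduce the problem to a
small hypergrid, one by rearranging matchings of violated pairs [Black, Chakrabarty, \& Seshadhri,
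SODA 2020] and the other by cutting space into blocks and testing three auxiliary functions [Harms \&
Yoshida, ICALP 2022]. We observe that a standard hybrid argument from learning theory is enough,
because a monotone function is a threshold on each axis-parallel line. This gives:
\begin{enumerate}
\item A short proof of the monotonicity testing theorem of Harms \& Yoshida, which treats all product
distributions at once and lowers the number of samples from $O((d/\epsilon)^3\log(d/\epsilon))$ to
$O((d/\epsilon)^2)$;
\item A bound of $2d/\sqrt n$ on the expected loss in distance to monotonicity when a function is
restricted to a random grid of side $n$, in place of the earlier $O(d/n^{1/7})$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A property tester\footnote{Testing terminology is collected in the Glossary,
Appendix~\ref{section:glossary}.} for functions on $\bR^d$ faces two obstacles that are absent for
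the uniform distribution on the hypercube: each coordinate takes infinitely many values, and the
distribution that defines distance can be seen only through samples. For product distributions there
is an obvious way to attack both. Draw $n$ samples, form the $n \times \dotsm \times n$ grid spanned
by their coordinates, and test the function on this grid under the uniform distribution.

For monotonicity, the difficulty is to show that a function which is far from monotone stays far from
monotone on the grid. Black, Chakrabarty, \& Seshadhri \cite{BCS20} proved this ``domain reduction''
theorem by a delicate combinatorial argument. Harms \& Yoshida \cite{HY22} avoided that argument by
designing a more elaborate tester with an easier analysis, and theirs is the simplest proof that we
know of. In this paper we return to the obvious tester and analyze it in less than two pages.

\paragraph*{Organization.}
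Section~\ref{section:results} states the results alongside the earlier work, and
Section~\ref{section:techniques} explains the argument and its sources.
Section~\ref{section:marginals} proves domain reduction, and Section~\ref{section:monotonicity}
derives the tester. Appendix~\ref{section:measurability} records routine facts about measurability.

\subsection{Results}\label{section:results}

Table~\ref{table:testing} compares the three reductions.

\begin{table}[t]
\centering
\caption{One-sided, non-adaptive monotonicity testers on $\bR^d$. Each calls the hypergrid tester of
\cite{BCS18} and makes $\widetilde O(d^{5/6}/\epsilon^{4/3})$ queries.}\label{table:testing}
\medskip
\begin{tabular}{l|l|l|l}
 & Samples & Product distributions & Analysis \\
\hline
\cite{BCS20} & $\widetilde O((d/\epsilon)^7)$ & Continuous & Violation matchings \\
\cite{HY22} & $O((d/\epsilon)^3\log(d/\epsilon))$ & Continuous or finite & Blocks and diagonals \\
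Thm.~\ref{thm:main} & $O((d/\epsilon)^2)$ & All & Thresholds on lines
\end{tabular}
\end{table}

\subsubsection{Testing Monotonicity}

Under the uniform distribution, monotonicity can be tested with $\widetilde O(\sqrt d/\epsilon^2)$
queries on the hypercube \cite{KMS18}, and with $d^{5/6}\epsilon^{-4/3}\poly\log(dn)$ queries on the
hypergrid $[n]^d$ \cite{BCS18}. The second bound grows with $n$, so it says nothing directly about
$\bR^d$. The dependence on $n$ was removed in \cite{BCS20}. The first main theorem of Harms \&
Yoshida \cite[Theorem~1.1]{HY22} attains the same query complexity under unknown finite or continuous
product distributions, from $O((d/\epsilon)^3\log(d/\epsilon))$ samples. We prove that theorem in the
following stronger form. (Their results on learning and on other properties are not treated here.)

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

Like both earlier proofs, ours calls the tester of \cite{BCS18} for the uniform distribution on a
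finite grid. Everything else is proved here from elementary probability. See
Section~\ref{section:monotonicity}.

\subsubsection{Domain Reduction}

Write $\dist_\mu(f,\cM)$ for the distance of $f$ to monotonicity under $\mu$, and $\dist(f^X,\cM)$ for
the distance to monotonicity of its restriction to a grid $X$, under the uniform distribution.
Berman, Raskhodnikova, \& Yaroslavtsev \cite{BRY14} showed that for $d=1$ a random grid of side $n$
loses $O(1/\sqrt n)$ of the distance in expectation. For general $d$, the loss was bounded by
$O(d/n^{1/7})$ in \cite[Theorems~1.3 and~1.4]{BCS20}. We recover the one-dimensional rate in each
coordinate.

\begin{theorem}\label{thm:reduction}
\reductionstatement
\end{theorem}

For constant distance, a grid of side $O(d^2)$ therefore suffices. Side $\Omega(\sqrt d)$ is necessary
\cite{BCS20}, and we do not determine the optimal dependence on $d$. See
Section~\ref{section:marginals} for the proof.

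\subsection{Techniques}\label{section:techniques}

A uniformly random point of the grid has distribution
$\widehat\mu = \widehat\mu_1 \times \dotsm \times \widehat\mu_d$, the product of the empirical
marginals. Suppose that $f$ is close to a monotone function $g$ under $\widehat\mu$. We show that $f$
is close to \emph{the same} $g$ under $\mu$, in two steps:
\begin{enumerate}
\item Pass from $\mu$ to $\widehat\mu$ one factor at a time. Changing the $i^{\mathrm{th}}$ factor
changes the distance between $f$ and $g$ by an average of changes on lines in direction $i$.
\item On each line, $f$ is a fixed function and $g$ is a threshold. Even for the worst threshold, the
change is controlled by the maximum of a random walk, and is at most $2/\sqrt n$ in expectation.
\end{enumerate}
Since we allow the worst threshold separately on every line, we never need to know how $g$ depends on
the sample or how different lines interact.

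The proof in \cite{HY22} groups the sample into blocks and shows by Chernoff bounds that the block
masses are close to uniform in total variation. It then designs a separate multiscale tester for
``diagonal'' functions, runs three tests on three functions derived from $f$, and proves completeness
and soundness of the combination. Unbounded blocks need special treatment, and finite distributions
need augmented samples and partitions. Here there are no blocks, no auxiliary testing problems and no
cases, and completeness is immediate.

The ingredients of our argument are known. The algorithm, and the plan of sampling one coordinate at a
time, are those of \cite{BCS20}. That paper tracks a matching of violated pairs; since a pair may
join two different lines, the matching must first be rearranged to control its ``stacks''\!\!.
Following a nearby monotone function instead turns the question into one about uniform convergence.
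The hybrid argument for uniform convergence under product measures appears in Cai \& Daskalakis
\cite[Lemma~1]{CD17}. That it suffices to bound the VC dimension on each line separately is known
from Livni \& Mansour \cite{LM19}, Coregliano \& Malliaris \cite{CM24}, and Holzman, Moran, \&
Shlimovich \cite{HMS26}, who state the sample bound $O(d^2/\epsilon^2)$ explicitly. Steps 1 and 2 prove
the instance of this principle for the sets $\{x : f(x) \neq g(x)\}$, with $f$ fixed and $g$ monotone.
Our contribution is the observation that this instance yields domain reduction, and with it the
testing theorem. To our knowledge this has not been noted before.

\section{Empirical Marginals}\label{section:marginals}

Throughout, $\mu = \mu_1 \times \dotsm \times \mu_d$, where the $\mu_i$ are arbitrary probability
distributions over $\bR$, and $\preceq$ is the coordinatewise order. For a distribution $\nu$ we write
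$\dist_\nu(f,g) = \bP_{x \sim \nu}[f(x) \neq g(x)]$, and $\dist_\nu(f,\cM)$ is the infimum of this
quantity over measurable monotone Boolean functions $g$ on the domain of $f$. We omit the subscript
for the uniform distribution on $[n]^d$.

\begin{definition}[Sample Grid]
Draw $n$ independent points from $\mu$. For each $i \in [d]$, list their $i^{\mathrm{th}}$ coordinates
as $X_{i,1} \leq \dotsm \leq X_{i,n}$, keeping repetitions. The \emph{grid} is the order-preserving map
\[
  X : [n]^d \to \bR^d, \qquad X(v) = (X_{1,v_1}, \dotsc, X_{d,v_d}) \,,
\]
and the \emph{restriction} of $f$ is $f^X = f \circ X$. The \emph{empirical marginal} $\widehat\mu_i$ is
the distribution of $X_{i,j}$ for uniform $j \in [n]$, and
$\widehat\mu = \widehat\mu_1 \times \dotsm \times \widehat\mu_d$.
\end{definition}

Because $\mu$ is a product distribution, the $d$ lists are independent of each other.

\begin{definition}[Threshold Gap]
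A \emph{threshold} is a function $\theta_t(z) = \ind{z \geq t}$ on $\bR$, where
$t \in [-\infty,\infty]$. For $\phi : \bR \to \zo$ and distributions $\alpha,\beta$ over $\bR$, let
\[
  \gap(\phi;\alpha,\beta)
  = \sup_t \big( \dist_\alpha(\phi,\theta_t) - \dist_\beta(\phi,\theta_t) \big) \,.
\]
\end{definition}

The gap is non-negative, since the terms for $t = -\infty$ and $t = \infty$ sum to zero.

We first move a monotone function from the grid to $\bR^d$. When no list has repetitions, this just
means taking an upward closure. Repetitions make $[n]^d$ a ``bloated hypergrid'' in the sense of
\cite{CDJS17}, and we deal with them by keeping one copy of each value.

\begin{proposition}\label{prop:extension}
For every grid $X$ and every $f : \bR^d \to \zo$, there is a measurable monotone
$g : \bR^d \to \zo$ that is a threshold on every axis-parallel line and satisfies
$\dist_{\widehat\mu}(f,g) \leq \dist(f^X,\cM)$.
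\end{proposition}
\begin{proof}
Let $h : [n]^d \to \zo$ be a monotone function nearest to $f^X$. For each $i$ and each distinct value
$a$ in the $i^{\mathrm{th}}$ list, independently choose a uniformly random index $\rho_i(a)$ from
$\{j : X_{i,j} = a\}$. On the finite set $G = X([n]^d)$, the map
$\rho(x) = (\rho_1(x_1), \dotsc, \rho_d(x_d))$ preserves order and satisfies $X(\rho(x)) = x$. When
both $x \sim \widehat\mu$ and $\rho$ are random, $\rho(x)$ is uniform in $[n]^d$, so
\[
  \bE_\rho\left[\dist_{\widehat\mu}(f, h \circ \rho)\right] = \dist(f^X,h) \,.
\]
Fix a $\rho$ that does no worse than this average. Let $g$ be the indicator of the union of the
orthants $\{x : x \succeq u\}$, over all $u \in G$ with $h(\rho(u)) = 1$. Since $h \circ \rho$ is
monotone, $g$ agrees with it on $G$. As the indicator of a finite union of closed upper orthants, $g$
is measurable, monotone, and a threshold on every axis-parallel line.
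\end{proof}

Next we bound the gap on a single line, by the textbook symmetrization argument (see
e.g.~\cite[Chapter~26]{SB14}).

\begin{lemma}\label{lemma:line}
Fix a distribution $\alpha$ over $\bR$ and a measurable $\phi : \bR \to \zo$. If $\widehat\alpha$ is
the empirical distribution of independent samples $z_1, \dotsc, z_n \sim \alpha$, then
$\bE\left[\gap(\phi;\alpha,\widehat\alpha)\right] \leq 2/\sqrt n$.
\end{lemma}
\begin{proof}
Let $e_t(z) = \ind{\phi(z) \neq \theta_t(z)}$. Take fresh samples $z'_1, \dotsc, z'_n \sim \alpha$ and
independent uniform signs $\sigma_1, \dotsc, \sigma_n \in \{\pm 1\}$. Then
\begin{align*}
  n \cdot \bE\left[\gap(\phi;\alpha,\widehat\alpha)\right]
  &\leq \bE \sup_t \sum_{j=1}^n \big(e_t(z'_j) - e_t(z_j)\big) \\
  &= \bE \sup_t \sum_{j=1}^n \sigma_j\big(e_t(z'_j) - e_t(z_j)\big)
  \leq 2\, \bE \sup_t \sum_{j=1}^n \sigma_j e_t(z_j) \,.
\end{align*}
The first step moves the expectation over the $z'_j$ outside the supremum, the second holds because
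swapping $z_j$ with $z'_j$ preserves the joint distribution, and the third splits the supremum in two.

Now fix the $z_j$ and relabel them so that $z_1 \geq \dotsm \geq z_n$. Since
$e_t = \phi + (1-2\phi)\theta_t$,
\[
  \sum_{j=1}^n \sigma_j e_t(z_j) = \sum_{j=1}^n \sigma_j \phi(z_j) + S_k \,,
  \qquad\text{where}\quad S_k = \sum_{j=1}^k \sigma_j\big(1-2\phi(z_j)\big)
\]
and $k = |\{j : z_j \geq t\}|$. The first sum on the right does not depend on $t$ and has mean zero.
The sequence $0 = S_0, S_1, \dotsc, S_n$ is a simple random walk, so the reflection principle gives
$\bP[\max_k S_k \geq a] \leq 2\,\bP[S_n \geq a] = \bP[|S_n| \geq a]$ for every integer $a \geq 1$.
Summing over $a$, we get $\bE[\max_k S_k] \leq \bE|S_n| \leq \sqrt n$.
\end{proof}

Applying the lemma once in each direction proves domain reduction.

\begin{restatereduction}
\reductionstatement
\end{restatereduction}
\begin{proof}
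For $0 \leq i \leq d$ let
\[
  \nu_i = \widehat\mu_1 \times \dotsm \times \widehat\mu_i
    \times \mu_{i+1} \times \dotsm \times \mu_d \,,
\]
so that $\nu_0 = \mu$ and $\nu_d = \widehat\mu$. The distributions $\nu_{i-1}$ and $\nu_i$ differ only
in the $i^{\mathrm{th}}$ factor; let $\lambda_i$ be the product of the other $d-1$ factors. For
$y \in \bR^{d-1}$, write $f_{i,y} : \bR \to \zo$ for $f$ with the coordinates other than $i$ set to $y$.

Fix $X$ and take $g$ from Proposition~\ref{prop:extension}. Each $g_{i,y}$ is a threshold, so
\begin{align*}
  \dist_{\nu_{i-1}}(f,g) - \dist_{\nu_i}(f,g)
  &= \bE_{y \sim \lambda_i}\left[\dist_{\mu_i}(f_{i,y},g_{i,y})
      - \dist_{\widehat\mu_i}(f_{i,y},g_{i,y})\right] \\
  &\leq \bE_{y \sim \lambda_i}\left[\gap(f_{i,y};\mu_i,\widehat\mu_i)\right] =: D_i \,.
\end{align*}
The quantity $D_i$ is non-negative and does not involve $g$. Summing over $i$,
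\begin{equation}\label{eq:hybrid}
  \dist_\mu(f,\cM) - \dist(f^X,\cM)
  \leq \dist_\mu(f,g) - \dist_{\widehat\mu}(f,g)
  \leq \sum_{i=1}^d D_i \,.
\end{equation}
Now let $X$ be random, and condition on all lists except the $i^{\mathrm{th}}$. This fixes $\lambda_i$,
while $\widehat\mu_i$ remains the empirical distribution of $n$ independent samples of $\mu_i$.
Exchanging the expectations over $\widehat\mu_i$ and $y$, and applying Lemma~\ref{lemma:line} to each
$f_{i,y}$, gives $\bE[D_i] \leq 2/\sqrt n$. So the right side of \eqref{eq:hybrid} is non-negative and
has expectation at most $2d/\sqrt n$.
\end{proof}

\section{Testing Monotonicity}\label{section:monotonicity}

\subsection{The Hypergrid Subroutine}

We use the same subroutine as \cite{BCS20,HY22}. It applies to the uniform distribution on a finite
grid, and its cost depends on the side length.

\begin{theorem}[{\cite[Theorem~1.1]{BCS18}}]\label{thm:grid}
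There is a non-adaptive algorithm that, given $\epsilon$ and query access to $F : [n]^d \to \zo$, makes
$O\big(d^{5/6}\epsilon^{-4/3}\log^{3/2}(d)\log^{4/3}(dn)\big)$ queries, always accepts if $F$ is
monotone, and rejects with probability at least $2/3$ if $\dist(F,\cM) \geq \epsilon$.
\end{theorem}

\subsection{The Tester for Product Distributions}

\begin{restatemain}
\mainstatement
\end{restatemain}
\begin{proof}
Let $n = \lceil (24d/\epsilon)^2 \rceil$. The tester has two steps:
\begin{enumerate}
\item Draw $n$ samples from $\mu$ and sort each coordinate to form the grid $X$.
\item Run the algorithm of Theorem~\ref{thm:grid} twice, independently, on $f^X$ with parameter
$\epsilon/2$. Reject if either run rejects.
\end{enumerate}
A query $v$ to $f^X$ is answered by the single query $X(v)$ to $f$. Hence the tester is non-adaptive,
and it has the stated query complexity because $\log n = O(\log(d/\epsilon))$.

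If $f$ is monotone then so is $f^X$, since $X$ preserves order, and the tester always accepts.

Suppose that $\dist_\mu(f,\cM) \geq \epsilon$. By Theorem~\ref{thm:reduction} and Markov's inequality,
\[
  \bP_X\left[\dist(f^X,\cM) < \epsilon/2\right] \leq \frac{2d/\sqrt n}{\epsilon/2} \leq \frac16 \,.
\]
For every $X$ outside this event, both runs accept with probability at most $1/9$. The tester
therefore accepts with probability at most $1/6 + 1/9 < 1/3$.
\end{proof}

Any one-sided, non-adaptive hypergrid tester may be used in step 2. For example, the later tester of
\cite[Theorem~1.1]{BCS23} gives $\epsilon^{-2}d^{1/2+o(1)}$ queries with the same $O(d^2/\epsilon^2)$
samples.

\appendix

\section{Measurability}\label{section:measurability}

Suppose first that $f$ is Borel. Every threshold is a pointwise limit of thresholds $\theta_t$ with
$t$ rational, so by dominated convergence each supremum over $t$ may be taken over the rationals.
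Thus $\gap(f_{i,y};\mu_i,\widehat\mu_i)$ is jointly measurable in $y$ and the sample, and Fubini's
theorem applies. The function $g$ is used only to prove \eqref{eq:hybrid} for each fixed $X$, so it
need not be chosen measurably in $X$.

If $f$ is measurable only for the completion of $\mu$, take a Borel function equal to it
$\mu$-almost everywhere. Before sorting, each of the $n^d$ grid points has distribution $\mu$, so the
two functions almost surely have the same restriction to $X$. They also have the same distance to
monotonicity, so Theorem~\ref{thm:reduction} holds for $f$.

\section{Glossary}\label{section:glossary}

In asymptotic bounds, logarithms are taken to be at least 1, and $\widetilde O$ hides powers of
$\log(d/\epsilon)$. A function $f$ is \textbf{monotone} if $x \preceq y$ implies $f(x) \leq f(y)$.

\paragraph*{Property Testing.}
An \textbf{$\epsilon$-tester} for monotonicity under an unknown product distribution $\mu$ may draw
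independent points from $\mu$ (\textbf{samples}) and evaluate $f$ at points of its choice
(\textbf{queries}). For every such $\mu$, it must accept when $f$ is monotone and reject when
$\dist_\mu(f,\cM) \geq \epsilon$, in each case with probability at least $2/3$. It has
\textbf{one-sided error} if it never rejects a monotone function. It is \textbf{non-adaptive} if its
query points are determined by the samples and its random coins, before any value of $f$ is seen.

\end{document}
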